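\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\alst}{\alpha_{\mathrm{st}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{How many contact structures can share a Reeb vector field?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a closed manifold of dimension at least five, any finitely many contact
structures in the same almost contact class can be isotoped so as to have a
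common Reeb vector field. This vector field can be chosen such that each of
the isotopy classes is realised by infinitely many pairwise nondiffeomorphic
contact forms. We also show that the almost contact hypothesis cannot be
replaced by the obvious necessary condition, a homotopy of hyperplane fields:
in dimension five there is a further obstruction, coming from the first Chern
class.
\end{abstract}

\maketitle

\section{Introduction}
A contact form determines its Reeb vector field, and Viterbo asked whether
the converse holds up to diffeomorphism. Geiges showed that it does on closed
$3$-manifolds \cite[Proposition~2.1]{geig20}. On the other hand, in each odd
dimension $\geq 9$ he found a closed manifold with infinitely many
nondiffeomorphic contact forms that have the same Reeb vector field
\cite[Theorem~10.1]{geig20}. He left open the dimensions $5$ and~$7$, and
also whether the contact \emph{structures} in his examples are distinct.

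Those examples are Boothby--Wang bundles over the cohomologous symplectic
forms of McDuff~\cite{mcdu87}. Inequivalent cohomologous symplectic forms
are now known from dimension six on, even with different Chern classes, by
work of Ning~\cite{ning25}. Whatever the input, however, the Boothby--Wang
construction only yields very special contact structures on circle bundles.
Our aim is to treat all closed contact manifolds.

Throughout, manifolds are connected and contact structures are cooriented.
We first record two things that a Reeb vector field does control.

\begin{prop}
\label{prop:known}
The contact forms on a closed manifold with a given Reeb vector field $R$
fall into at most countably many diffeomorphism classes. They all define the
same orientation, and their kernels are homotopic as oriented and cooriented
hyperplane fields.
\end{prop}

\begin{proof}
These forms make up an open subset of the separable affine space
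$\{\alpha(R)=1,\ i_R\rmd\alpha=0\}$. This subset has countably many path
components, and along any path in it the Moser argument of
\cite[Proposition~2.1]{geig20} applies. By Croke and Kleiner
\cite[Lemma~2.1]{crkl94}, see also \cite[Proposition~1.2]{geig20}, the forms
have the same total volume, so they define the same orientation. Their
kernels are all transverse to~$R$.
\end{proof}

Our main result says that, inside an almost contact class, having a common
Reeb vector field imposes no restriction at all on a finite set of contact
structures.

\begin{thm}
\label{thm:main}
Let $\xi_1,\ldots,\xi_m$ be contact structures on a closed manifold $M$ of
dimension $2n+1\geq 5$ that are homotopic as almost contact structures. Then
there are contact forms $\alpha_{i,k}$ on~$M$, $i=1,\ldots,m$, $k\in\N$,
such that
\begin{itemize}
\item[(i)] all $\alpha_{i,k}$ have the same Reeb vector field;
\item[(ii)] $\ker\alpha_{i,k}$ is isotopic to $\xi_i$;
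\item[(iii)] the $\alpha_{i,k}$ are pairwise nondiffeomorphic.
\end{itemize}
\end{thm}

The case $m=1$ extends the theorem of Geiges to every closed contact manifold
of dimension $\geq 5$. The range of dimensions and the number of
diffeomorphism classes are optimal. For $m\geq 2$ the $\xi_i$ are arbitrary:
tight or overtwisted, fillable or not.

In view of Proposition~\ref{prop:known} one might hope that a homotopy of
hyperplane fields suffices in Theorem~\ref{thm:main}. This is false.

\begin{thm}
\label{thm:sharp}
Let $N$ be a closed, oriented hyperbolic $3$-manifold. On $N\times S^2$ there
are contact structures $\xi_k$, $k\in\Z$, all homotopic as oriented and
cooriented hyperplane fields, such that no contact structure diffeomorphic to
$\xi_0$ has a Reeb vector field in common with one diffeomorphic to $\xi_k$,
$k\neq 0$.
\end{thm}

The idea behind Theorem~\ref{thm:main} is that the Reeb flow after a
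Legendrian surgery depends on the attaching link only up to diffeomorphisms
that preserve the Reeb vector field, and preserve the contact form near the
link. Section~\ref{section:lagrangian} provides such diffeomorphisms. In
Section~\ref{section:loose}, which contains the central construction, we use
them to turn a trivial Legendrian disc into a loose one. Thus, a Weinstein
handle can be made flexible without the Reeb flow changing.

In Section~\ref{section:surgery} we combine this with the cobordisms of
Casals, Murphy and Presas~\cite{cmp19}, Lazarev's stacking
construction~\cite{laza20}, and the flexibility theorems of Cieliebak and
Eliashberg~\cite{ciel12}. This gives (i) and~(ii). Property (iii) is arranged
in Section~\ref{section:tubes} by an elementary local modification.
Section~\ref{section:five}, where Theorem~\ref{thm:sharp} is proved, is
independent of these constructions.

\section{Lagrangian projections}
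\label{section:lagrangian}
Let $n\geq 2$. We write $\lambda=\sum y_\nu\,\rmd x_\nu$ on $\R^{2n}$ and
$\alst=\rmd z-\lambda$ on $\R^{2n}\times\R$.

A \emph{long Lagrangian} is a Lagrangian immersion $j\co\R^n\to\R^{2n}$ with
$j(x)=(x,0)$ outside a compact set. The form $j^*\lambda$ has a unique
compactly supported primitive~$z_j$, and $(j,z_j)$ is the \emph{Legendrian
lift} of~$j$. The \emph{action} of a double point $j(s)=j(s')$, with its two
sheets ordered, is $z_j(s)-z_j(s')$. The lift is embedded precisely when no
action vanishes. We call $j$ \emph{generic} if its only self-intersections
are transverse double points. In a family of generic long Lagrangians each
double point can be followed continuously.

\begin{defn}
A \emph{box map} is a diffeomorphism of $\R^{2n}\times\R$ of the form
\[ \Psi(w,z)=\bigl(\psi(w),z+h(w)\bigr),\]
where $h$ has compact support and $\psi$ is the time-$1$ map of a compactly
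supported smooth isotopy.
\end{defn}

Box maps preserve the Reeb vector field $\partial_z$, but in general not the
contact structure.

\begin{lem}
\label{lem:path}
Let $j_t$, $t\in[0,1]$, be a smooth family of generic long Lagrangians,
constant outside a compact set. Suppose that each double point has the same
action at $t=1$ as at $t=0$. Then there is a box map that sends the image of
the lift of $j_0$ to that of the lift of~$j_1$, and preserves $\alst$ in a
neighbourhood of the former.
\end{lem}

Notice that the actions are allowed to pass through zero on the way.

\begin{proof}
Set $L_t=j_t(\R^n)$. The $1$-form $\rmd\lambda(\partial_tj_t,Tj_t(\,.\,))$ on
$\R^n$ is closed and compactly supported, so it equals $\rmd k_t$ for a
compactly supported function~$k_t$. We claim that it is the pull-back of a
closed $1$-form $\sigma_t$ defined near~$L_t$. Near a double point, choose
product coordinates in which the sheets are the two factors, and let
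$\sigma_t$ be the sum of the forms $\rmd k_t$ on these factors. On an
immersed tubular neighbourhood of~$j_t$, extend $k_t$ to a function whose
differential is this $\sigma_t$ near the preimages of the double points. The
differential of the extension descends to a neighbourhood of~$L_t$. All
choices can be made smoothly in~$t$, with $\sigma_t=0$ outside a compact set.

Define $X_t$ by $i_{X_t}\rmd\lambda=\sigma_t$ near $L_t$, and cut it off to a
compactly supported vector field with flow~$\psi_t$. The difference
$X_t\circ j_t-\partial_tj_t$ is symplectically orthogonal, hence tangent, to
the immersion. Therefore $\psi_t\circ j_0=j_t\circ g_t$ for a compactly
supported isotopy $g_t$ of~$\R^n$, which necessarily follows the preimages of
the double points. The map $\psi=\psi_1$ is symplectic near~$L_0$.

So $\psi^*\lambda-\lambda$ is closed near $L_0$, and it pulls back under
$j_0$ to the differential of $z_{j_1}\circ g_1-z_{j_0}$. By the assumption on
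the actions, this function descends to~$L_0$. It follows that on a regular
neighbourhood of $L_0$ we have $\psi^*\lambda-\lambda=\rmd h$ with
$h\circ j_0=z_{j_1}\circ g_1-z_{j_0}$. The function $h$ vanishes outside a
compact set. After cutting it off away from $L_0$, the pair $(\psi,h)$
defines the desired box map.
\end{proof}

\section{A trivial and a loose Legendrian with the same chords}
\label{section:loose}
A Legendrian link is \emph{loose} in the sense of Murphy~\cite{murp12} if
each component has a so-called loose chart that is disjoint from the other
components. The one fact we need about these compact Darboux charts is that
\emph{stabilisation} creates one: if $n\geq 2$ and one branch of a cusp of
the front is pushed through the other over a nonempty compact domain, the
resulting Legendrian has a loose chart, see \cite{murp12} and
\cite[Section~2.4]{ciel13}.

\begin{prop}
\label{prop:switch}
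For $n\geq 2$ there are a Legendrian submanifold $D\subset\R^{2n+1}$ and a
box map $\Psi$ with the following properties:
\begin{itemize}
\item[(i)] $D$ is obtained from the plane $\{y=0,\,z=0\}$ by a compactly
supported Legendrian isotopy;
\item[(ii)] $\Psi^*\alst=\alst$ near $D$;
\item[(iii)] $\Psi(D)$ has a loose chart.
\end{itemize}
\end{prop}

\begin{proof}
The shear $x_1\mapsto x_1+y_1^2$, $z\mapsto z+\frac23y_1^3$ preserves $\alst$
and conjugates box maps to box maps. We may therefore replace the plane by
its image, whose front is the cusp $z=\pm\frac23x_1^{3/2}$. Over $\{x_1>0\}$
we subtract the $1$-jet of the lower branch and use the coordinates
$q_1=\frac43x_1^{3/2}$, $q'=(x_2,\ldots,x_n)$. This identifies $\{x_1>0\}$
with the $1$-jet space of $Q=\R^+\times\R^{n-1}$, with contact form
$\rmd z-p\,\rmd q$. The two branches become the $1$-jets of $0$ and~$q_1$.

For a function $f$ on $Q$ that equals $q_1$ outside a compact set, let $L_f$
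be the Lagrangian obtained by replacing the graph of $\rmd q_1$ with that
of~$\rmd f$. Its double points are the critical points of~$f$, and their
actions are the critical values. It is generic if $f$ is a Morse function. If
$0$ is a regular value and $f$ is negative somewhere, the lift of $L_f$ is
the stabilisation over $\{f\leq0\}$.

\smallskip
\emph{Step 1: Four double points.}
For $i=1,2$ choose a compactly supported function $g_i$ on $\R^n$ such that
$s_1+g_i(s)$ has exactly two critical points, nondegenerate and of index
$i-1$ and~$i$, the first with the smaller value \cite[Lemma~8.2]{miln65}. For
small $\varepsilon>0$ set
\[ G_i(q)=\varepsilon^2g_i\Bigl(\frac{q_1-(2i-1)}{\varepsilon^2},
\frac{q'}{\varepsilon}\Bigr)\quad\text{and}\quad f_0=q_1+G_1+G_2.\]
Then $f_0$ is positive and has four critical points $a_0,a_1,b_1,b_2$, the
subscript being the index. The values at the $a_i$ are $1+O(\varepsilon^2)$,
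those at the $b_i$ are $3+O(\varepsilon^2)$, and they increase in the order
listed.

\smallskip
\emph{Step 2: Lowering two actions, keeping the Legendrian trivial.}
Choose functions $\rho,\sigma$ of $p_1$, supported in $(\frac13,\frac23)$,
with $\int\sigma\rho'\,\rmd p_1=2$. For $t\in[0,1]$ define
\[ e_t(q_1,p_1,q_2,p_2)=\bigl(q_1+t(\rho'p_2-\sigma'q_2),\;p_1,\;
q_2+t\rho,\;p_2+t\sigma\bigr),\]
the remaining coordinates being unchanged. One computes
$e_t^*(p\,\rmd q)-p\,\rmd q=\rmd E_t$, where
\[ E_t=tp_1(\rho'p_2-\sigma'q_2)+t\sigma q_2+t^2\int_1^{p_1}\sigma\rho'.\]
So $e_t$ is symplectic, and it is the identity unless
$p_1\in(\frac13,\frac23)$. We have $E_t=0$ for $p_1\geq\frac23$, and
$E_t=-2t^2$ for $p_1\leq\frac13$.

For $\tau\in[0,1]$ and $f=q_1+\tau(G_1+G_2)$, let $L^{t,\tau}$ be obtained
from $L_f$ by applying $e_t$ to the part of the graph of $\rmd f$ over the
support of~$G_1$. This is a smooth Lagrangian immersion, since $p_1=1$ along
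the boundary of that part. On the whole part we have
$q_2,p_2=O(\varepsilon)$, so the points that move stay in the region
\[ q_1=1+O(\varepsilon),\quad \tfrac13<p_1<\tfrac23.\]
The rest of $L_f$ misses this region. Hence $L^{t,\tau}$ has the same double
points as~$L_f$. The $z$-coordinate of the lift changes by~$E_t$, so the
actions of the double points near $q_1=1$ drop by~$2t^2$.

In particular, all actions of $L^{1,\tau}$ are close to $-1$ or~$3$. The lifts
of the $L^{1,\tau}$ thus form a Legendrian isotopy, starting at the cusp. We
let $D$ be the lift of~$L^{1,1}$. The $L^{t,1}$ are generic and connect
$L^{1,1}$ with~$L_{f_0}$.

\smallskip
\emph{Step 3: Lowering the same actions by stabilising.}
We claim that $f_0$ can be deformed, with compact support and through Morse
functions with the same four critical points, to a function $f_1$ with
\begin{equation}
\label{eqn:values}
f_1(a_i)=f_0(a_i)-2,\qquad f_1(b_i)=f_0(b_i).
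\end{equation}
We use gradient-like vector fields equal to $\partial_{q_1}$ outside a
compact set, and two standard operations \cite[\S4]{miln65},
\cite[Lemma~2.1]{laud14}. First, the vector field can be changed near a
regular level so as to insert any compactly supported isotopy of that level.
Second, if all trajectories descending from a critical point reach the
level~$c$, its critical value can be lowered to any number greater than~$c$.
This keeps the vector field and the other critical values. Critical values
can be raised likewise, and a local minimum can be lowered at will.

The two trajectories descending from $b_1$ meet the level
$\{f_0=2\}\cong\R^{n-1}$ in two points. A nonempty open subset of this level
flows down to~$a_0$, while the points far out flow straight down to $q_1=0$.
Move one of the two points into the first set and the other into the second.
Now lower $b_1$ to a value between those of $a_0$ and~$a_1$.

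The levels just above $a_0$ are $\R^{n-1}\sqcup S^{n-1}$, and the $1$-handle
of $b_1$ joins the two components. So the levels between $b_1$ and $a_1$ are
again copies of $\R^{n-1}$, with a nonempty open subset flowing down
to~$a_0$. Move both descending trajectories of $a_1$ into this subset. (Both
moves of a pair of points are possible for $n=2$, too.) Now we can lower
$a_0$ by~$2$, and then $a_1$ by~$2$. Finally, we raise $b_1$ to its original
value, which is possible because $b_2$ is the only critical point above it.
This proves the claim.

Together with Step~2 we have a path of generic Lagrangians from $L^{1,1}$
to~$L_{f_1}$. By (\ref{eqn:values}), each double point has the same action at
both ends. Lemma~\ref{lem:path} gives a box map $\Psi$ satisfying~(ii), for
which $\Psi(D)$ is the lift of~$L_{f_1}$. This is a stabilisation, since the
critical values of $f_1$ are close to $-1$ and~$3$.
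\end{proof}

\section{Contact structures with the same Reeb vector field}
\label{section:surgery}
\begin{defn}
A \emph{periodic box} for a contact form $\alpha$ on a manifold $Y$ is an
embedded copy of $B\times S^1$ on which $\alpha=\rmd z-\lambda$. Here
$B\subset\R^{2n}$ is a closed ball about the origin, and $S^1=\R/\Z$.
\end{defn}

A box map whose defining data are supported in $\Int(B)$ descends to
$B\times S^1$. Extended by the identity, it becomes a diffeomorphism of $Y$
that is isotopic to the identity and preserves the Reeb vector field. After
conjugating by a dilation $(w,z)\mapsto(sw,s^2z)$, we may assume that $\Psi$
from Proposition~\ref{prop:switch} is of this kind. We may also assume that
$\Int(B)\times(-\frac12,\frac12)$ contains the support of the isotopy in~(i),
the part where $\Psi(D)$ is not flat, and the loose chart.

\begin{lem}
\label{lem:boxes}
Let $\Lambda$ be a Legendrian link in $(Y,\xi)$, with a point chosen on each
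component. There is a contact form for $\xi$ with disjoint periodic boxes,
one arbitrarily close to each chosen point and meeting $\Lambda$ exactly in
$\{y=0,\,z=0\}$, and a further one disjoint from~$\Lambda$.
\end{lem}

\begin{proof}
Take a small positively transverse knot that meets $\Lambda$ only in the
chosen point. It has a neighbourhood $B\times S^1$ with
$\xi=\ker(\rmd z-\lambda)$, see \cite[Section~2.5]{geig08}. Near that point,
$\Lambda$ projects to an embedded Lagrangian disc through $0\in B$. A
symplectomorphism germ takes this disc to $\{y=0\}$. Over a smaller ball the
germ lifts to a map preserving $\rmd z-\lambda$, and along the image of
$\Lambda$ the coordinate $z$ is constant. This gives the desired coordinates.
For the further box use a transverse knot disjoint from~$\Lambda$. Now extend
the contact forms from the boxes to~$Y$.
\end{proof}

Recall that a Weinstein cobordism of dimension $2n+2$ is built from
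subcritical handles, of index $\leq n$, and critical handles, of index $n+1$.
The latter are attached along Legendrian spheres. If they are attached last
and along a loose link, the cobordism is \emph{flexible}. We use the
following results, in which $(M,\xi)$ is a closed contact manifold of
dimension $\geq5$.

\begin{itemize}
\item[(A)] Each homotopy class of almost contact structures on $M$ contains
an overtwisted contact structure, unique up to isotopy~\cite{bem15}.
\item[(B)] There is a Weinstein structure on $M\times[0,1]$ that induces
$\xi$ on $M\times\{1\}$ and an overtwisted contact structure on
$M\times\{0\}$, see \cite{cmp19} and also~\cite{elmu23}.
\item[(C)] A flexible Weinstein structure on $M\times[0,1]$ is homotopic to
one without critical points \cite[Chapter~14]{ciel12}.
\item[(D)] A diffeomorphism of $M$ that is pseudo-isotopic to the identity is
isotopic to a contactomorphism of~$\xi$. Indeed, every pseudo-isotopy can be
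deformed into a symplectic one \cite[Section~14.5]{ciel12}.
\end{itemize}

\begin{prop}
\label{prop:common}
For $\xi_1,\ldots,\xi_m$ as in Theorem~\ref{thm:main} there are contact forms
$\alpha_1,\ldots,\alpha_m$ with the same Reeb vector field and a common
periodic box, such that $\ker\alpha_i$ is isotopic to~$\xi_i$.
\end{prop}

\begin{proof}
Let $W_i$ be a cobordism as in (B) with upper boundary~$\xi_i$. The contact
structures at its two ends are homotopic as almost contact structures. By (A)
we may therefore assume that all $W_i$ have the same lower boundary
$(M,\xi_0)$. After a Weinstein homotopy, $W_i$ is obtained from a collar of
$(M,\xi_0)$ by attaching subcritical handles, followed by critical handles
along a Legendrian link~$\Lambda_i$.

We stack these cobordisms as in \cite[Theorem~1.1]{laza20}. The stable
manifolds of the critical points of $W_i$ meet $M$ in a compact set that is a
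finite union of isotropic submanifolds. These have dimension at most~$n$, so
small contact isotopies make the $m$ sets disjoint. If the handles are taken
sufficiently thin, $W_i$ differs from the collar only over an open set
$U_i\subset M$, with $U_1,\ldots,U_m$ disjoint. Attaching the handles of all
the $W_i$ to a single collar, we obtain a Weinstein cobordism~$W$.

Since each $W_i$ is a product, the inclusion $M\subset W$ is a simple
homotopy equivalence. Seen from the upper boundary, all handles have index at
least $n+1\geq3$, so $W$ is an $h$-cobordism. By the $s$-cobordism theorem we
may identify $W$ with $M\times[0,1]$, relative to the lower boundary.

Let $Y$ be the level of $W$ between the subcritical and the critical handles.
It contains the link $\Lambda=\Lambda_1\sqcup\ldots\sqcup\Lambda_m$. Choose a
contact form $\alpha$ on $Y$ as in Lemma~\ref{lem:boxes}, with the boxes for
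$\Lambda_i$ in the part of $Y$ over~$U_i$. By a Legendrian isotopy we arrange
that each component of $\Lambda$ meets its box in the disc $D$ of
Proposition~\ref{prop:switch}. Let $\Psi_i$ be the diffeomorphism of $Y$
given by $\Psi$ in the boxes of the components of
$\Lambda\setminus\Lambda_i$, and by the identity elsewhere.

The contact forms $\Psi_i^*\alpha$ have the same Reeb vector field. They all
equal $\alpha$ near $\Lambda$ and on the further box. Perform the surgery
along $\Lambda$ for each of these forms, using the same Weinstein handles,
attached inside the neighbourhood of $\Lambda$ where the forms agree
\cite[Section~6.2]{geig08}. We obtain contact forms $\alpha_i$ on the upper
boundary $M$ of~$W$. In the surgery region they coincide, and outside it
$\alpha_i=\Psi_i^*\alpha$. So they have the same Reeb vector field and a
common periodic box.

It remains to identify $\ker\alpha_i$. Let $W^i$ be the Weinstein cobordism
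obtained from $W$ by composing the attaching maps of the critical handles
with~$\Psi_i$. As $\Psi_i$ is isotopic to the identity, it extends to a
diffeomorphism $W\to W^i$ fixing the lower boundary. By construction, this
diffeomorphism sends $\ker\alpha_i$ to the contact structure on the upper
boundary of~$W^i$.

Attaching the handles over $U_i$ first, we write $W^i=W_i\cup C_i$. The
critical handles of $C_i$ are attached along
$\Psi_i(\Lambda\setminus\Lambda_i)$. Each component of this link has a loose
chart in its own box, so $C_i$ is flexible. Also, $C_i$ is smoothly a
product, because $W^i$ is one and $W_i$ is a collar. By (C) and Gray
stability there is a diffeomorphism $W^i\to M\times[0,1]$ that fixes the
lower boundary and sends the upper contact structure to~$\xi_i$.

The composite $M\times[0,1]=W\to W^i\to M\times[0,1]$ is a pseudo-isotopy
from the identity to a diffeomorphism sending $\ker\alpha_i$ to~$\xi_i$.
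By~(D), these two contact structures are isotopic.
\end{proof}

\section{Twisted tubes}
\label{section:tubes}
Theorem~\ref{thm:main} follows from Proposition~\ref{prop:common} and the
next proposition, with $\alpha_{i,k}:=\alpha_i^{mk+i}$.

\begin{prop}
Let $\alpha_1,\ldots,\alpha_m$ be contact forms on a closed manifold $M$ of
dimension $\geq5$ with the same Reeb vector field $R$ and a common periodic
box. Then there are contact forms $\alpha_i^k$, $k\in\N$, with a common Reeb
vector field, such that $\ker\alpha_i^k$ is isotopic to $\ker\alpha_i$, and
$\alpha_i^k$ is not diffeomorphic to $\alpha_j^\ell$ for $k\neq\ell$.
\end{prop}

\begin{proof}
On $\R^{2n}=\C^n$ we use the coordinates $I_\nu=\pi|w_\nu|^2$ and
$\varphi_\nu\in\R/\Z$. After a change of the $z$-coordinate, the forms equal
$\rmd z+\sum I_\nu\,\rmd\varphi_\nu$ on the box $B\times S^1$, where
$B=\{\sum I_\nu\leq2r\}$. If $H=H(I)$ is positive and equal to $1$ near
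$\partial B$, we extend it by $1$ to~$M$. The Reeb vector field of
$\alpha_i/H$ then equals $R$ outside the box, and inside it equals
\begin{equation}
\label{eqn:reeb}
\Bigl(H-\sum I_\nu\frac{\partial H}{\partial I_\nu}\Bigr)\partial_z
+\sum\frac{\partial H}{\partial I_\nu}\,\partial_{\varphi_\nu}.
\end{equation}

Call $T>0$ an \emph{open period} of a flow if its time-$T$ map is the
identity on a nonempty open set. By looking at a countable dense set of
points one sees that $R$ has only countably many open periods. Choose $c>1$
such that none of them is an integer multiple of~$1/c$. Let $H_0\geq1$ be a
smooth function of $\sum I_\nu$ that equals $c$ on
$B'=\{\sum I_\nu\leq r\}$, equals $1$ for $\sum I_\nu\geq 3r/2$, and is real
analytic in between.

In the orthant of the $I$-coordinates choose disjoint balls of radii
$10\delta_k$ about a convergent sequence of points on the $I_1$-axis, all
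contained in $\{I_1>0,\ \sum I_\nu<r\}$. Let $V_k\subset B'$ be the preimage
of the $k$th ball, and $U_k$ that of the concentric closed ball of radius
$2\delta_k$. These are tubular neighbourhoods of a circle. Let
$\chi_k(I)\geq 0$ be a bump function that equals $1$ up to radius $\delta_k$,
vanishes from radius $2\delta_k$ on, and is real analytic in between. Set
\[ H=H_0+\sum_k\frac{c}{d_k}\,I_1\chi_k,\]
where the integers $1<d_1<d_2<\ldots$ grow so fast that $H$ is smooth.

The map
\[ (I_1,\varphi_1,I_2,\varphi_2)\longmapsto
(I_1-2I_2,\varphi_1,I_2,\varphi_2+2\varphi_1)\]
preserves $\sum I_\nu\,\rmd\varphi_\nu$ and embeds a neighbourhood of $U_k$
into~$V_k$. It fixes the central circle and twists its normal bundle by two
full turns. Since $\pi_1(\mathrm{SO}(2n-1))=\Z_2$, it is isotopic in $V_k$ to
the inclusion. Hence it extends to a diffeomorphism $\psi_k$ that is isotopic
to the identity with compact support in~$V_k$. Put
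\[ H^k=H\circ\psi_k^{-1}\quad\text{and}\quad
\alpha_i^k=(\psi_k\times\mathrm{id}_{S^1})^*(\alpha_i/H^k).\]
This form equals $\alpha_i/H$, except over $V_k\setminus U_k$, where both
forms have the Reeb vector field $c\,\partial_z$. So all $\alpha_i^k$ have
the same Reeb vector field, and $\ker\alpha_i^k$ is isotopic to
$\ker\alpha_i$.

To distinguish the forms we work with $\alpha_i/H^k$. The function $H^k$ is
obtained from $H$ by substituting $I_1+2I_2$ for $I_1$ in the $k$th summand,
so (\ref{eqn:reeb}) applies. We refer to the supports of the summands,
times~$S^1$, as \emph{tubes}. Up to a closed nowhere dense set, $M$ is the
union of the following open regions.
\begin{itemize}
\item[-] The exterior, where the flow is that of~$R$.
\item[-] The plateau, i.e.\ the interior of the complement of the tubes in
$B'\times S^1$. Here the Reeb vector field is $c\,\partial_z$, of minimal
period~$1/c$.
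\item[-] The core of the $\ell$th tube, where the bump function equals~$1$.
Here the Reeb vector field is $c\,(\partial_z+\partial_{\varphi_1}/d_\ell)$
for $\ell\neq k$, and
$c\,(\partial_z+(\partial_{\varphi_1}+2\partial_{\varphi_2})/d_k)$ for
$\ell=k$. The minimal period is $d_\ell/c$.
\item[-] The transition regions. These contribute no open period. Indeed, by
(\ref{eqn:reeb}) an open period would make $H^k$ affine on an open set, and
by analyticity on the whole region. This is incompatible with $H^k$ being
nonconstant, but constant to infinite order at the outer boundary.
\end{itemize}

Suppose that $F^*(\alpha_j/H^\ell)=\alpha_i/H^k$ with $k\neq\ell$. The
diffeomorphism $F$ conjugates the flows. By our choice of $c$, it maps the
closure of the plateau to the closure of the plateau, and the closed $k$th
core to the closed $k$th core. In particular, it maps the boundary of each
tube into $B'\times S^1$. The connected set $M\setminus(B'\times S^1)$ is
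therefore either disjoint from the image of that tube or contained in it. The
second case is impossible, because $\{3r/2\leq\sum I_\nu\leq2r\}\times S^1$
has larger contact volume than $B'\times S^1$. Hence
$F(B'\times S^1)\subset B'\times S^1$.

Trivialise the contact structure over $B'\times S^1$ by projecting to~$\C^n$.
Along a simple orbit in the plateau or in a core, the linearised flow is a
loop of symplectic matrices. Its Maslov index $\mu$ equals $0$ in the
plateau, $1$ in an untwisted core, and $3$ in the twisted core. Let $\gamma_0$
be an orbit in the plateau, and $\gamma$ one in the $k$th core. Since
$[\gamma]=d_k[\gamma_0]$ in $H_1(B'\times S^1)$, the number
$\mu(\gamma)-d_k\,\mu(\gamma_0)$ does not depend on the trivialisation over
$B'\times S^1$. So it is preserved by~$F$. But it equals $3$ for
$\alpha_i/H^k$, and $1$ for $\alpha_j/H^\ell$.
\end{proof}

\section{Dimension five}
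\label{section:five}
We derive Theorem~\ref{thm:sharp} from the following obstruction.

\begin{thm}
\label{thm:chern}
Let $\alpha_0,\alpha_1$ be contact forms with the same Reeb vector field $R$
on a closed $5$-manifold~$M$, and suppose that $c_1(\ker\alpha_0)=0$. Then
\[ c_1(\ker\alpha_1)\cup F^*v=0\]
for every map $F\co M\to N$ to a closed hyperbolic $3$-manifold and every
$v\in H^3(N;\R)$.
\end{thm}

The idea is that the two forms can differ in an essential way only where the
flow has torus symmetry. Set $\omega_i=\rmd\alpha_i$, $\beta=\alpha_1-\alpha_0$
and $\omega=\rmd\beta$. These are flow-invariant forms on the rank~$4$ bundle
$TM/\langle R\rangle$. By Proposition~\ref{prop:known}, $\omega_0^2$ and
$\omega_1^2$ define the same orientation of this bundle, so we have a smooth
first integral
\[ u=\frac{\omega_0\wedge\omega_1}{\sqrt{\omega_0^2\cdot\omega_1^2}}.\]
By squaring one sees that $\omega$ is nondegenerate where $u<1$, and that
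every nontrivial linear combination of $\omega_0,\omega_1$ is nondegenerate
where $|u|<1$.

Let $\cA$ be the space of vector fields on $M$ that commute with~$R$. On
$\{u<1\}$ define $Z,X\in\ker\alpha_0$ by
\[ i_Z\omega=\beta,\qquad i_X\omega=-\rmd u.\]
After multiplication with a cut-off function of $u$ equal to $1$ for
$u\leq\frac12$, they belong to~$\cA$. On $\{u<\frac12\}$ we have
\begin{equation}
\label{eqn:lie}
Xu=0,\qquad L_X\beta=-\rmd u+\rmd(Zu),\qquad L_Z\beta=\beta,
\end{equation}
and the flow $Z^t$ of $Z$ multiplies the volume form $\alpha_0\wedge\omega^2$
by~$\mathrm{e}^{2t}$. For $Y\in\cA$ we define $AY\in\cA$ by $\alpha_0(AY)=0$
and $i_{AY}\omega_0=i_Y\omega$.

\begin{lem}
\label{lem:span}
For almost every $c\in(-\frac12,\frac12)$, the vector fields in $\cA$ span
$TM$ at each point of $\{u=c\}$.
\end{lem}

\begin{proof}
Let $K$ be the set of points in $\{|u|<\frac12,\ \rmd u\neq0\}$ where they do
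not span. Where $|u|<1$, the endomorphism $A$ of $TM/\langle R\rangle$ has no
real eigenvalues, so its invariant subspaces have even dimension. Along $K$
the span of $\cA$ is therefore the rank~$3$ bundle
$\cP=\langle R,X,AX\rangle$. Both $\rmd u$ and $\omega$ vanish on~$\cP$.
Along $K$ so does $\beta=i_Z\omega$, and $Zu=0$, because there $Z\in\cP$.
The flows of the fields in $\cA$ preserve~$\cA$. Hence, for a regular value
$c$, the compact set $K_c=K\cap\{u=c\}$ is invariant under all these flows.

For $x\in K$ let $\cI_x\subset T_x^*M$ consist of the differentials of the
function germs vanishing on~$K$. These spaces annihilate~$\cP$, contain
$\rmd(Zu)$, and are invariant under the flows. Their dimension is lower
semicontinuous. The set of points of $K$ with $\dim\cI=d$ is locally
contained in a submanifold of codimension $d$ whose conormal space at those
points is~$\cI$. Apply Sard's theorem to $u$, and to its restrictions to
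countably many such submanifolds. We find that almost every $c$ is a regular
value for which $\rmd u\notin\cI$ at all points of~$K_c$.

Suppose that $K_c\neq\emptyset$ for such a~$c$. Let $C\subset K_c$ be the
compact invariant subset where $\dim\cI$ is minimal. Over $C$ the $\cI_x$
form a continuous bundle. If $\beta\equiv p\,\rmd u$ modulo $\cI$ at some
point of~$C$, then by (\ref{eqn:lie}) we have $\beta\equiv(p-t)\,\rmd u$ at
its image under the time-$t$ flow of~$X$. For large $t$ this contradicts the
compactness of~$C$. So $\rmd u$ and $\beta$ are independent modulo~$\cI$. As
the annihilator of $\cP$ has rank~$2$, they span it, and $\cI=0$ along~$C$.
Thus $\rmd(Zu)=0$ along~$C$, and at the points of $C$ we have
\begin{equation}
\label{eqn:rates}
(Z^t)^*\rmd u=\rmd u,\qquad (Z^t)^*\beta=\mathrm{e}^t\beta.
\end{equation}

We show that this leaves too little room for the growth of volume. Set
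\[ V(a,b)=\{y\in M\co\dist(y,C)\leq a,\ |u(y)-c|\leq b\}.\]
Through each of its points, $C$ contains a smooth $3$-disc tangent there
to~$\cP$, swept out by the flows of $R$, $X$ and~$AX$. So (\ref{eqn:rates})
and Taylor's formula give a constant $\kappa\geq1$, independent of $t>0$,
with
\[ Z^t\bigl(V(r,r)\bigr)\subset V(\kappa\mathrm{e}^tr,2r)\]
for all $r$ sufficiently small in terms of~$t$. Applying the same three flows
to transverse $2$-discs, we cover $C$ by finitely many charts in which $u-c$
is the last coordinate and $C$ has the form $\R^3\times C_0\times\{0\}$, with
$C_0\subset\R$. For $L\geq1$, the $Lr$-neighbourhood of a subset of $\R$ has
at most $L$ times the measure of its $r$-neighbourhood. Hence
\[ \vol V(Lr,2r)\leq\kappa'L\,\vol V(r,r)\]
for small $Lr$, with $\kappa'$ independent of $L$ and~$r$. We conclude that
$\mathrm{e}^{2t}\leq\kappa\kappa'\mathrm{e}^t$ for all $t>0$, which is
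absurd.
\end{proof}

Fix a regular value $c$ as in the lemma.

\begin{lem}
\label{lem:torus}
Let $M_0$ be a component of $\{u\leq c\}$. Either $R$ generates a locally
free circle action on~$M_0$, or each component of $\partial M_0$ carries a
free action of a torus of dimension at least~$2$.
\end{lem}

\begin{proof}
Write $\phi_t$ for the flow of~$R$. Finitely many $Y_i\in\cA$ span $TM$ along
$\partial M_0$, and $\sum Y_i\otimes Y_i$ is dual to a $\phi_t$-invariant
Riemannian metric there. So the closure of the flow in the isometry group of
a boundary component $\Sigma$ is a torus. The orthogonal projections of the
$Y_i$ to $\Sigma$ are invariant under this torus and span~$T\Sigma$. Hence
the fixed point set of each element of the torus is open and closed, that is,
the action is free.

Suppose that for some $\Sigma$ the torus is a circle, and let $T$ be the
period. The flows of the $Y_i$ preserve the fixed point set of~$\phi_T$, so
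$\phi_T$ is the identity near~$\Sigma$. Let $P$ be the closure of the
interior of this fixed point set. We need to show that $M_0\subset P$. If
not, there is a small open round ball $B\subset\Int(M_0)\setminus P$ with a
point $x\in P$ on its boundary. At $x$ the map $\phi_T$ agrees with the
identity to infinite order.

The points whose $Z$-trajectory stays in $M_0$ during the time $[0,s]$ form a
closed set of volume at most $\mathrm{e}^{-2s}\vol(M_0)$. For
$s=3\log(1/r)$ this is $O(r^6)$, whereas the part of $B$ within distance $r$
of $x$ has volume of order~$r^5$. The fixed points of $\phi_T$ are nowhere
dense in~$B$. So for small $r$ there is a point $y$ with $\dist(x,y)<r$ and
$\phi_T(y)\neq y$ whose $Z$-trajectory reaches a point $y'\in\partial M_0$ in
time at most~$s$. Let $L$ be such that $Z^t$ is $\mathrm{e}^{Lt}$-Lipschitz
for $t\geq0$. Since $Z^t$ commutes with~$\phi_T$,
\[ 0<\dist\bigl(\phi_T(y'),y'\bigr)\leq
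r^{-3L}\dist\bigl(\phi_T(y),y\bigr)\longrightarrow0
\quad\text{as $r\to0$}.\]
This is impossible, because on each component of $\partial M_0$ the map
$\phi_T$ is either the identity or free of fixed points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chern}]
We start with a classical observation, cf.~\cite{brhs82}. Suppose a torus $G$
acts on a compact manifold $W$, and $F\co W\to N$ is any map. Then $F^*v$
comes from the equivariant cohomology $H^3_G(W;\R)$. Indeed, $\pi_1(G)$ maps
to the centre of $\pi_1(W)$. If its image in $\pi_1(N)$ is nontrivial, then
$F_*\pi_1(W)$ centralises a nontrivial element and hence is infinite cyclic,
so $F^*v=0$. Otherwise $F$ factors up to homotopy through $W\times_GEG$, since
$N$ is aspherical. Recall also that for a locally free action the real
equivariant cohomology is that of the quotient.

Choose an $\omega_0$-compatible metric on $TM/\langle R\rangle$ that is
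invariant over those components of $\{u\leq c\}$ where $R$ generates a circle
action. The bundle of self-dual $2$-forms splits as $\R\omega_0\oplus E$. The
plane bundle $E$ has Euler class $\pm c_1(\ker\alpha_0)$, so it is trivial.
The self-dual part of $\omega_1$ vanishes nowhere and thus defines a map
$g\co M\to S^2$, with $c_1(\ker\alpha_1)=\pm g^*e(TS^2)$.

Let $s$ be the $E$-component of~$\omega_1$. At a zero of $s$, the form
$\omega_1$ is the sum of a multiple $a\omega_0$ and an anti-self-dual form.
This forces $|u|\geq1$, with $u$ and $a$ of the same sign. Therefore $s\neq0$
along $\{u=c\}$, and the zeros of $s$ in $\{u\leq c\}$ are precisely the
preimage under $g$ of the pole in the direction of~$-\omega_0$. It follows
that $c_1(\ker\alpha_1)$ is $\pm2$ times the sum of the images in $H^2(M)$ of
the relative Euler classes
\[ e(E,s)\in H^2(M_0,\partial M_0),\]
where $M_0$ runs over the components of $\{u\leq c\}$. We show that
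$e(E,s)\cup F^*v=0$ in both cases of Lemma~\ref{lem:torus}.

In the first case $E$ and $s$ are equivariant. Both factors then come from
equivariant cohomology, and their product comes from
$H^5(M_0/S^1,\partial M_0/S^1;\R)=0$.

In the second case the quotient of each boundary component has dimension at
most~$2$, so $F^*v$ vanishes on~$\partial M_0$. As $E$ is trivial, $e(E,s)$
is the coboundary $\delta\eta$ of a class $\eta\in H^1(\partial M_0)$. Hence
$e(E,s)\cup F^*v=\delta\bigl(\eta\cup F^*v|_{\partial M_0}\bigr)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The manifold $N\times S^2$ is parallelisable. Fix a trivialised, cooriented
hyperplane field, and give it the complex structure defined by the projection
to $S^2$, followed by a map $S^2\to\mathrm{SO}(4)/\mathrm{U}(2)\cong S^2$ of
degree~$k$. By~(A) this almost contact structure is homotopic to a contact
structure~$\xi_k$. Its first Chern class is $\pm2k$ times the pull-back of
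the generator of $H^2(S^2)$. If a diffeomorphic copy of $\xi_0$ had a Reeb
vector field in common with a copy of~$\xi_k$, we could assume the latter to
be $\xi_k$ itself. Theorem~\ref{thm:chern}, with $F$ the projection to~$N$,
then gives $k=0$.
\end{proof}

\begin{rem}
(1) The proof of Theorem~\ref{thm:main} uses handles and boxes whose size
depends on the whole collection $\xi_1,\ldots,\xi_m$. We do not know whether
a single vector field can serve for all isotopy classes of contact structures
in an almost contact class at once.

(2) Homotopy as almost contact structures is sufficient for a common Reeb
vector field up to isotopy, and homotopy as hyperplane fields is necessary
but not sufficient. We have not determined the exact condition between these
two.
\end{rem}

\end{document}
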